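\documentclass[reprint,twocolumn,amsmath,amssymb,aps,prb]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Bias-controlled loading of excitons in GaN/(Al,Ga)N quantum wells\\ with a top gate that confines both carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In GaN/(Al,Ga)N quantum wells a gate bias has been shown to empty a trap for indirect excitons, but not to fill it, because the trap wall pulls the electron and the hole apart.
We show theoretically that this obstacle can be removed without patterning the back electrode.
We give an explicit non-monotonic surface potential that confines each carrier separately.
Its barrier is at least $e\Delta V d/(20a)$, where $\Delta V$ is the voltage range, $d$ the dipole length and $a$ the depth of the holes below the surface.
No straight top-gate wall with the same range can give an exciton barrier more than $7.2$ times this value.
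In a mean-field model that lets excitons ionize freely, the guaranteed capacity of the trap grows linearly with bias, with no critical voltage.
For an $8$~nm well under a $50$~nm barrier it reaches the Mott density at about $-5$~V.
All results are analytical; the design has not been tested experimentally.
\end{abstract}

\maketitle

\section{Introduction}

An indirect exciton (IX) consists of an electron and a hole that lie in two different planes. Its energy follows the vertical electric field, so that surface electrodes can define traps for it. The same electrodes produce a lateral field, which acts on the two charges in opposite directions and tends to ionize the IX.

In polar GaN/(Al,Ga)N quantum wells (QWs), a metal pattern traps IXs even at zero bias \cite{Chiaruttini2019}. Aristegui \emph{et al.} \cite{Aristegui2022} made such a trap tunable. A positive bias removed up to $40\%$ of the IXs. A negative bias deepened the trap but added none, and the population collapsed beyond a critical value between $-1.6$ and $-1.9$~V. They attributed this to dissociation at the electrode edges.

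Two kinds of remedy are known. The first is to weaken the lateral field, by placing the QW near the back electrode or by spreading the wall over several gates \cite{Rapaport2005,Hammack2006}. This can make the field ionization of cold IXs very slow. However, one carrier is still held only by its attraction to the other \cite{Schinner2012}, and for an abrupt edge the attainable density has a ceiling set by the binding energy and the geometry \cite{Rapaport2005}.

The second remedy, pointed out by Rapaport \emph{et al.} \cite{Rapaport2005}, is to pattern both faces of the sample symmetrically, which cancels the lateral field in the mid-plane. Aligned front and back gates have since been made on semiconductor membranes \cite{Descamps2022} and on MoSe$_2$/WSe$_2$ bilayers, where the bias nearly doubled the pair density \cite{Joe2023}. They require access to the back of the QW, which epitaxy on a bulk GaN substrate does not readily offer.

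Here we obtain the benefit of symmetric gates by patterning one face only. We show that (i) a wall whose surface potential departs from its trap value in one direction only always expels one carrier; (ii) an explicit non-monotonic wall confines both, with a barrier that is optimal up to a constant factor; (iii) this trap stays closed up to a density that grows linearly with bias, even if IXs dissociate inside it. We are not aware of an earlier single-sided design with properties (ii) and (iii).

Two of our tools are borrowed. Finding electrodes by analytic continuation of a prescribed field goes back to Pierce \cite{Pierce1940}, and related inverse methods are used for surface ion traps \cite{Wesenberg2008}. Shaping a potential through the local density of one electrode is due to Kuznetsova \emph{et al.} \cite{Kuznetsova2010}.

\section{Structure and model}
\label{sec:model}

We treat the sample as a uniform dielectric slab $0<z<L$, grounded at $z=0$. Holes move in the plane $z=h$ and electrons in the plane $z=h+d$. The surface lies a distance $a=L-h$ above the holes. We neglect the field dependence of $d$, tunneling, and leakage along $z$.

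A straight wall parallel to $y$ is described by a bounded surface potential $V(x)$. The trap lies at negative $x$. Adding a constant to $V$ only shifts the energies by constants, so we take $V\to0$ as $x\to-\infty$. Let $\Phi(x,z)$ be the bounded solution of the Laplace equation with these boundary values. Measured from the trap floor, the hole, electron and IX potential energies are
\begin{equation}
\begin{gathered}
W_h=e\Phi(x,h),\qquad W_e=-e\Phi(x,h+d),\\
U=W_e+W_h .
\end{gathered}
\end{equation}

Consider a slab of thickness $\ell$ with a unit potential step on one face and the other face grounded. At a distance $s$ from the first face, the potential and its derivative are
\begin{align}
S_{\ell,s}(x)&=\frac1\pi\arg\left(e^{-\pi x/\ell}-\cos\alpha+i\sin\alpha\right),\label{eq:S}\\
P_{\ell,s}(x)&=\frac{\sin\alpha}{2\ell\,[\cosh(\pi x/\ell)-\cos\alpha]},\label{eq:P}
\end{align}
with $\alpha=\pi s/\ell$. The kernel $P_{\ell,s}$ is positive and even, and its integral is $1-s/\ell$. The potential in the sample is the convolution $\Phi(x,L-s)=(P_{L,s}*V)(x)$.

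For numerical values we use the QW of Ref.~\onlinecite{Aristegui2022}: $d=8$~nm, binding energy $E_b=18.6$~meV, and a blueshift $E_{BS}=\phi_0n$ at IX density $n$, with $\phi_0=11.2$~meV per $10^{11}$~cm$^{-2}$. A metal at bias $V_b$ lowers the surface potential by $\Delta V\approx1~{\rm V}-V_b$ relative to the bare surface. The device of Ref.~\onlinecite{Aristegui2022} corresponds to $h=100$~nm and $a=108$~nm.

Our design assumes
\begin{equation}
5d\le a\le15d,\qquad h\ge20a .
\label{eq:geom}
\end{equation}
As an example we take $a=58$~nm and $h=1.3~\mu$m. This amounts to thinning the top barrier of that device to $50$~nm and moving the ground plane to the bottom of its $1200$~nm buffer. The buffer and its interfaces must then be free of mobile charge.

\section{Results and discussion}

Section~\ref{sec:wall} describes the potential seen by a single electron-hole pair. Section~\ref{sec:load} treats the filled trap and its realization. The derivations are given in the Appendix.

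\subsection{Operation of the trap wall}
\label{sec:wall}

We first identify what limits conventional walls. Define
\begin{equation}
R=\frac{\tan[\pi a/2L]}{\tan[\pi(a-d)/2L]}>1 .
\end{equation}
If $V\le0$ everywhere, then at every point (Appendix~\ref{app:any})
\begin{equation}
W_h\le0,\qquad |W_h|\ge\frac{U}{R-1}.
\label{eq:nogo}
\end{equation}
If $V\ge0$ everywhere, then $W_e\le0$ instead. These two cases cover all monotonic walls, abrupt or graded, for any position of the QW. One of the carriers meets no barrier, so a pair can be lost at a cost of at most $E_b$, whatever the bias.

For the device of Ref.~\onlinecite{Aristegui2022}, $R-1=0.13$. The energy gained by an escaping hole therefore exceeds $E_b$ as soon as the wall is $2.4$~meV high. Placing the same QW at $h=L/10=100$~nm weakens the lateral field, but it lowers this figure to $1.5$~meV.

A wall that confines both carriers thus needs a $V(x)$ that changes sign. We find one by prescribing the potential in the hole plane and continuing it upward. Let
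\begin{equation}
\begin{gathered}
\beta=\frac{\pi}{3a},\qquad u=e^{-\beta x},\qquad g(x)=e^{-u},\\
\chi_s=P_{h,s}*g ,
\end{gathered}
\end{equation}
and apply the surface potential
\begin{equation}
V(x)=\frac{\Delta V}{2}\,v(x),\quad
v=2e^{-u/2}\cos\frac{\sqrt3\,u}{2}-\chi_a .
\label{eq:design}
\end{equation}

Our main result is that, under the conditions~(\ref{eq:geom}) and for every $\Delta V>0$, this wall has the following three properties (Appendix~\ref{app:wall}).

First, the surface potential spans less than $\Delta V$:
\begin{equation}
-0.71<v(x)<1.29 .
\label{eq:range}
\end{equation}
Second, the hole energy rises monotonically from $0$ to $e\Delta V/2$:
\begin{equation}
W_h(x)=\tfrac12e\Delta V\,g(x).
\label{eq:Wh}
\end{equation}
Third, the electron is also repelled. For all $x\le x_*=-\beta^{-1}\ln8\approx-2a$,
\begin{equation}
W_e(x)\ge W_*\,e^{\beta(x-x_*)/2},\qquad W_*=\frac{e\Delta V\,d}{20\,a}.
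\label{eq:We}
\end{equation}

We call the line $x=x_*$ the rim of the trap. Inside the rim, neither carrier can find an energy lower than on the floor. The wall therefore does not reduce the energy needed to separate a pair there. A pair can be lost only if its electron crosses the rim or its hole climbs the much higher step~(\ref{eq:Wh}). The internal energy of a pair is never below $-E_b$, so either event costs at least $W_*$. This threshold is proportional to $\Delta V$ and does not rely on the pair being bound.

The mechanism is as follows. The potential in the hole plane falls off double-exponentially toward the trap. Below that plane, the positive potential of the outer region spreads sideways over a distance of order $h$. The potential under the trap is then positive below the holes and almost zero at the holes, so it is negative just above them, where the electrons are. A distant ground plane helps this spreading, which reverses the usual design rule \cite{Rapaport2005,Hammack2006}.

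In our example $W_*=6.9$~meV per volt, or $41$~meV at $\Delta V=6$~V. By Eq.~(\ref{eq:Wh}), the lateral field on a hole inside the rim is then below $1.5$~kV/cm, and it points inward. For comparison, Eq.~(\ref{eq:P}) gives an outward field of $23$~kV/cm at the $38$~meV wall of Ref.~\onlinecite{Aristegui2022}.

Confining both carriers costs only a constant factor in voltage. For $a\le h$, any profile $V(x)$ with range $\Delta V$ satisfies (Appendix~\ref{app:any})
\begin{equation}
U\le\frac{e\Delta V}{\pi}\ln R ,
\label{eq:cap}
\end{equation}
whether or not it dissociates IXs. Under the conditions~(\ref{eq:geom}), the right-hand side is less than $7.2\,W_*$.

\subsection{Bias-controlled loading and release}
\label{sec:load}

By linearity, walls can be superposed to enclose a channel or a convex polygon $D$ bounded by their rims. Every wall gives a non-negative contribution in $D$, so
\begin{equation}
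\begin{gathered}
W_h\ge0\ \text{everywhere},\qquad W_e\ge0\ \text{in } D,\\
W_e\ge W_*\ \text{on the rim of } D .
\end{gathered}
\label{eq:D}
\end{equation}
For a channel much wider than $h$, the voltage range remains $\Delta V$. For a rectangle it doubles at the corners.

When the trap is filled, the carriers add their own potential $\psi$, which vanishes at $z=0$ and $z=L$. Their energies become
\begin{equation}
A_e=W_e-e\psi|_{z=h+d},\qquad A_h=W_h+e\psi|_{z=h}.
\end{equation}
One might fear that dissociation products collect near the rim and pull the barrier down. We therefore allow arbitrary densities of free electrons, free holes and IXs, with electrons and IXs restricted to $D$. We then test whether they reach the rim.

We use the zero-temperature mean-field approximation, without kinetic and correlation energies. Minimizing the energy at chemical potentials $\mu_e$ and $\mu_h$ gives
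\begin{equation}
\begin{gathered}
A_e\ge\mu_e,\qquad A_h\ge\mu_h,\\
A_e+A_h\ge E_{BS}\equiv\mu_e+\mu_h+E_b .
\end{gathered}
\label{eq:eq}
\end{equation}
The second inequality holds everywhere, and the other two hold in $D$. They become equalities wherever free electrons, free holes and IXs, respectively, are present. On a wide floor covered by a neutral IX fluid, the last one is the usual relation $E_{BS}=\phi_0n$.

For such a trap we show in Appendix~\ref{app:fill} that, however the charges arrange themselves, on the rim
\begin{equation}
A_e-\mu_e\ge W_*-E_{BS},\qquad A_e+A_h\ge W_*-E_b .
\label{eq:rim}
\end{equation}
We also show that free holes occur only where $W_h\le E_{BS}$. If $E_{BS}<W_*-E_b$, neither a free electron nor an IX reaches the rim, and no hole escapes. The trap thus holds any density below
\begin{equation}
n_*=\frac{1}{\phi_0}\left(\frac{e\Delta V\,d}{20\,a}-E_b\right).
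\label{eq:n}
\end{equation}
The argument also applies with $E_b=0$, that is, to a fully ionized plasma.

\begin{table}
\caption{Lower bounds on the barrier and on the capacity of a channel with $d=8$~nm, $a=58$~nm and $h=1.3~\mu$m, from Eqs.~(\ref{eq:We}) and (\ref{eq:n}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$V_b$ (V) & $-3$ & $-5$ & $-7$ & $-9$\\
$W_*$ (meV) & $27.6$ & $41.4$ & $55.2$ & $69.0$\\
$n_*$ ($10^{11}$~cm$^{-2}$) & $0.8$ & $2.0$ & $3.3$ & $4.5$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates these bounds. The guaranteed capacity grows by $6\times10^{10}$~cm$^{-2}$ per volt and has no critical bias. At $V_b\approx-5$~V it reaches $2\times10^{11}$~cm$^{-2}$, the Mott density estimated for a similar QW \cite{Chiaruttini2021}. Given sufficient pumping, a negative bias can therefore load the trap over the whole excitonic range. At $\Delta V=0$ the walls vanish and the IXs are free to leave.

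Within the model, a single electrode at a single bias suffices to produce a channel. Take a comb whose fingers run along $x$, with period $p$ along $y$ and filling fraction
\begin{equation}
\eta(x)=\tfrac12\,[1.29-v(x)] .
\label{eq:comb}
\end{equation}
By Eq.~(\ref{eq:range}), $0<\eta<1$. Up to constants, the comb reproduces $W_e$ and $W_h$ with an error (Appendix~\ref{app:comb})
\begin{equation}
\delta\le-\frac{2e\Delta V}{\pi}\ln\left[1-e^{-2\pi(a-d)/p}\right].
\label{eq:delta}
\end{equation}
Equations~(\ref{eq:rim}) and (\ref{eq:n}) then hold with $W_*$ replaced by $W_*-2\delta$. In our example, $p=40$~nm gives $\delta<0.04\,W_*$.

The design is demanding in two respects. First, it needs precision. An error $\epsilon\Delta V$ in the surface potential can shift the energies by up to $\epsilon e\Delta V$, so our bounds are useful only if $\epsilon$ is well below $d/(20a)\approx0.7\%$. Second, it needs high fields: $\Delta V/a\approx1$~MV/cm at $V_b=-5$~V, and the field at metal edges is larger still. The comb also has features only a few nanometers wide, and it assumes that the surface stays pinned between the fingers. It should be read as a proof of principle. Separately biased strips on an insulator, which can be trimmed after fabrication, may be a more practical route.

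\section{Summary and conclusions}

The failure to load a GaN exciton trap by negative bias is not an inherent limitation of top gates. Every monotonic straight wall expels one carrier, and so limits the cost of losing a pair to $E_b$. The non-monotonic wall~(\ref{eq:design}) confines both carriers. It raises this cost to at least $e\Delta Vd/(20a)$, within a factor $7.2$ of the highest IX barrier allowed by the same voltage range. In mean-field theory the filled trap stays closed up to the density~(\ref{eq:n}).

These statements are derived for the models of Sections~\ref{sec:model} and \ref{sec:load} and do not replace a measurement. In a real device, vertical leakage, breakdown and lithographic errors will limit the bias. The experimental signature would be a trapped population that keeps growing with negative bias, without the photocurrent associated with edge dissociation.

\section{Appendix}

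\subsection{Bounds for arbitrary walls}
\label{app:any}

Write $P_h=P_{L,a}$ and $P_e=P_{L,a-d}$, so that $W_h=eP_h*V$ and $W_e=-eP_e*V$. Both kernels are positive, which gives the signs stated in Section~\ref{sec:wall}. By Eq.~(\ref{eq:P}), the ratio $P_e/P_h$ decreases with $\cosh(\pi x/L)$ and equals $R$ at $x=0$. If $V\le0$, then $W_e\le R|W_h|$ and $U\le(R-1)|W_h|$. This is Eq.~(\ref{eq:nogo}).

For Eq.~(\ref{eq:cap}), let $I_+$ and $I_-$ be the integrals of the positive and negative parts of $P_e-P_h$. Then $I_+-I_-=d/L>0$. Since $\inf V\le0\le\sup V$,
\begin{equation}
U\le e\left(I_+|\inf V|+I_-\sup V\right)\le e\Delta V\,I_+ .
\end{equation}
Next, $P_e-P_h=\int_{a-d}^{a}\partial_xQ_s\,ds$, where
\begin{equation}
Q_s=-\partial_sS_{L,s}=\frac1{2L}\left[1+\frac{\sinh(\pi x/L)}{\cosh(\pi x/L)-\cos\alpha}\right].
\end{equation}
For $\alpha\le\pi/2$, $Q_s$ increases only on the interval where $\cosh(\pi x/L)\cos\alpha<1$. Its rise over this interval is $1/(L\sin\alpha)$. Hence
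\begin{equation}
I_+\le\int_{a-d}^{a}\frac{ds}{L\sin(\pi s/L)}=\frac{\ln R}{\pi}.
\end{equation}
Under the conditions~(\ref{eq:geom}), $\alpha/\sin\alpha<1.004$ and $\ln[a/(a-d)]<1.116\,d/a$. Thus $\pi^{-1}\ln R<0.36\,d/a$, which gives the factor $7.2$.

\subsection{Properties of the shaped wall}
\label{app:wall}

\emph{The potential.} The function $g$ is entire, with
\begin{equation}
{\rm Re}\,g(x+is)=e^{-u\cos\beta s}\cos(u\sin\beta s).
\label{eq:reg}
\end{equation}
Set $\chi_0=g$ and define
\begin{align}
\Phi(x,h-s)&=\tfrac12\Delta V\,\chi_s(x),\\
\Phi(x,h+s)&=\tfrac12\Delta V\left[2\,{\rm Re}\,g(x+is)-\chi_s(x)\right],
\label{eq:up}
\end{align}
for $0\le s\le h$ and $0\le s\le a$, respectively.

The difference $\chi_s(x)-{\rm Re}\,g(x+is)$ is harmonic for $0<s<h$ and vanishes at $s=0$. By Schwarz reflection, its odd extension in $s$ is harmonic. Adding back the even harmonic function~(\ref{eq:reg}) gives exactly the two expressions above, so $\Phi$ is harmonic across $z=h$.

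Moreover, $\Phi$ is bounded because $\beta a<\pi/2$. It vanishes at $z=0$ and equals the profile~(\ref{eq:design}) at $z=L$. It is therefore the potential of that gate, and Eq.~(\ref{eq:Wh}) follows.

For the estimates below, we integrate $\chi_s=P_{h,s}*g$ by parts and substitute $w=e^{-\beta x'}$ for the integration variable $x'$:
\begin{equation}
\chi_s(x)=\int_0^\infty S_{h,s}\!\left(\frac1\beta\ln\frac wu\right)e^{-w}\,dw .
\label{eq:chi}
\end{equation}

\emph{The electron barrier.} We first show that
\begin{equation}
S_{h,d}(-x)\ge0.37\,\frac da\,e^{-\beta x/2}\qquad(x\ge0).
\label{eq:low}
\end{equation}
By Eq.~(\ref{eq:S}), the left-hand side is $\pi^{-1}\arctan q$, where $q=\sin\alpha/(e^t-\cos\alpha)$, $t=\pi x/h$ and $\alpha=\pi d/h\le\pi/100$.

If $q\ge1/4$, the left-hand side exceeds $0.077$, while the right-hand side is at most $0.074$.

If $q\le1/4$, concavity gives $\arctan q\ge0.979\,q$. Write $\beta x/2=\kappa t$ with $\kappa=h/(6a)\ge10/3$. Minimizing over $t$,
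\begin{equation}
\frac{e^{\kappa t}}{e^t-\cos\alpha}\ge\kappa\,(\cos\alpha)^{\kappa-1}\left(1+\frac1{\kappa-1}\right)^{\kappa-1}.
\end{equation}
The last factor increases with $\kappa$, so it is at least $(10/7)^{7/3}>2.298$. Also $(\cos\alpha)^{\kappa-1}\ge1-\kappa\alpha^2/2>0.998$ and $\sin\alpha>0.999\,\alpha$. Since $\kappa\alpha/\pi=d/(6a)$, the product of these bounds exceeds $0.37\,d/a$. This proves Eq.~(\ref{eq:low}).

Now let $x\le x_*$, that is, $u\ge8$. Keeping only $w\le8$ in Eq.~(\ref{eq:chi}) and using Eq.~(\ref{eq:low}),
\begin{equation}
\chi_d\ge\frac{0.37\,d}{a\sqrt u}\int_0^8\sqrt w\,e^{-w}dw\ge\frac{0.327\,d}{a\sqrt u},
\end{equation}
because the integral exceeds $0.885$.

On the other hand, $\cos\beta d\ge\cos(\pi/15)>0.978$. The function $2\sqrt u\,e^{-0.978u}$ decreases for $u\ge8$, and at $u=8$ it is below $0.0023<0.035\,d/a$. Hence $2\,{\rm Re}\,g(x+id)\le0.035\,d/(a\sqrt u)$. Equation~(\ref{eq:up}) gives
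\begin{equation}
W_e\ge\frac{e\Delta V}{2}\,\frac{0.292\,d}{a\sqrt u}>W_*\sqrt{\frac8u},
\end{equation}
which is Eq.~(\ref{eq:We}).

\emph{The voltage range.} We first show that, for all $t=\beta x$,
\begin{equation}
S_{h,a}(x)\le\frac12+\frac1\pi\arctan\frac{3t}{\pi}\le\frac1{25}+\frac12e^{t/2}.
\label{eq:upb}
\end{equation}
The middle expression is the step response of a half-plane, so the first inequality follows from the maximum principle. For the second we distinguish three cases.

For $t\ge0$, the middle expression is at most $1/2+0.304\,t$. This is below $0.54+t/4+t^2/16$, which is at most the right-hand side.

For $-1\le t\le0$, the middle expression is convex and lies below its chord, hence below $1/2+0.24\,t$. The right-hand side is at least $0.54+t/4$, which is larger.

For $t=-\tau\le-1$, the middle expression is at most $1/(3\tau)$. We thus need $k(\tau)=\tau/25+\tau e^{-\tau/2}/2\ge1/3$. On $[1,4]$, $k$ is concave, with $k(1)>0.34$ and $k(4)>0.43$. On $[4,\infty)$, $k$ is convex and lies above its tangent at $\tau=7$. There $k(7)>0.385$ and $0<k'(7)<0.003$, so $k>0.37$.

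We insert Eq.~(\ref{eq:upb}) in Eq.~(\ref{eq:chi}), once directly and once through the identity $S_{h,a}(x)=1-a/h-S_{h,a}(-x)$. This gives
\begin{equation}
0.96-\frac ah-\frac{\sqrt{\pi u}}{2}\le\chi_a\le0.04+\frac14\sqrt{\frac\pi u}.
\label{eq:chia}
\end{equation}
In addition, $0\le\chi_a\le1$.

Let $f(u)=e^{-u/2}\cos(\sqrt3u/2)$, so that $v=2f-\chi_a$. Since $f'''=f\le1$, Taylor's formula gives $f\le1-u/2-u^2/4+u^3/6$. For $u\le3/2$ this is at most $1-u/2$, and then
\begin{equation}
v\le1.04+\frac ah+\frac{\sqrt{\pi u}}2-u\le1.09+\frac\pi{16}<1.29 .
\end{equation}
For $u\ge3/2$, $v\le2e^{-3/4}<1$.

For the lower bound, note that $f$ decreases from $u=0$ to its global minimum at $u=5\pi/(3\sqrt3)$, where $2f>-0.383$. Together with Eq.~(\ref{eq:chia}), this yields
\begin{equation*}
\begin{array}{c|c|c}
\text{range of }u & 2f\ge & \chi_a\le\\ \hline
{[0,\,1/2]} & 1.41 & 1\\
{[1/2,\,\pi/\sqrt3]} & 0 & 0.667\\
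{[\pi/\sqrt3,\,5/2]} & -0.321 & 0.370\\
{[5/2,\,\infty)} & -0.383 & 0.321
\end{array}
\end{equation*}
In every row $v>-0.71$. This completes the proof of Eq.~(\ref{eq:range}).

\subsection{Barriers in the filled trap}
\label{app:fill}

Wherever free holes are present, $A_h=\mu_h$. Wherever IXs are present, $A_h=E_{BS}-A_e\le\mu_h+E_b$ by Eq.~(\ref{eq:eq}). Thus $A_h\le\mu_h+E_b$ at every hole, free or bound. Likewise, $A_e\le\mu_e+E_b$ at every electron.

A wide neutral IX layer between grounded planes has $\psi\ge0$ at the holes and $\psi\le0$ at the electrons. Hence $A_e,A_h\ge0$ on the floor, and both $\mu_h+E_b$ and $\mu_e+E_b$ are non-negative.

Since $W_h\ge0$, we have $e\psi\le\mu_h+E_b$ on all positive charges. The same bound holds on the two faces of the slab, where $\psi=0$. Away from the positive charges $\psi$ is bounded and subharmonic, so the maximum principle extends the bound to the whole slab. The same argument applies to $-\psi$, because $W_e\ge0$ at every electron. Therefore
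\begin{equation}
-(\mu_e+E_b)\le e\psi\le\mu_h+E_b
\end{equation}
everywhere.

On the rim, the upper bound and Eq.~(\ref{eq:D}) give $A_e\ge W_*-\mu_h-E_b$. Subtracting $\mu_e$ gives the first inequality of Eq.~(\ref{eq:rim}). Adding $A_h\ge\mu_h$ gives the second. The lower bound on $\psi$ gives $A_h-\mu_h\ge W_h-E_{BS}$, so there are no free holes where $W_h>E_{BS}$.

If $W_e$ and $W_h$ each carry an error of at most $\delta$, the upper bound on $e\psi$ rises by $\delta$ and the bare barrier falls by $\delta$. This replaces $W_*$ by $W_*-2\delta$.

\subsection{Potential of the comb electrode}
\label{app:comb}

Let the fingers be at $-\Delta V$ and the bare surface at zero. The Fourier series of the surface potential along $y$ is
\begin{equation}
-\Delta V\left[\eta(x)+\sum_{m\ge1}\frac{2\sin[\pi m\eta(x)]}{\pi m}\cos q_my\right],
\end{equation}
with $q_m=2\pi m/p$. By Eq.~(\ref{eq:comb}), the first term equals $V(x)-0.645\,\Delta V$, which is the required profile plus a constant.

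The amplitude $\Phi_m(x,z)$ of the $m$-th harmonic satisfies $(\partial_x^2+\partial_z^2-q_m^2)\Phi_m=0$. It vanishes at $z=0$, and its modulus is at most $2\Delta V/(\pi m)$ at $z=L$. The maximum principle gives
\begin{equation}
|\Phi_m|\le\frac{2\Delta V}{\pi m}\frac{\sinh q_mz}{\sinh q_mL}\le\frac{2\Delta V}{\pi m}\,e^{-q_m(L-z)} .
\end{equation}
Both carrier planes have $L-z\ge a-d$. Summing over $m$ gives Eq.~(\ref{eq:delta}).

\end{document}
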